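\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}

\title[Secants of divergence-free vector fields]{Accumulation of secants for divergence-free vector fields in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
We solve the infinitesimal Poincar\'e--Bendixson problem for divergence-free real analytic vector fields in dimension three, with no assumption on the singularity. The secants of an orbit tending to a singular point accumulate on a finite graph, and every connected finite graph in the sphere occurs, up to homeomorphism. The finiteness holds for an arbitrary analytic vector field if its divergence satisfies an explicit bound along the orbit. The main tool is a non-oscillation theorem for compositions of transitions through three-dimensional saddles, which may be non-hyperbolic and non-isolated.

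\section{Introduction}
Let $\xi$ be a real analytic vector field near the origin of $\mathbb R^3$, vanishing there with multiplicity $\nu\ge1$, and let $\gamma$ be a non-constant orbit that tends to the origin as $t\to+\infty$. The infinitesimal Poincar\'e--Bendixson problem asks for the structure of the continuum
$$
\Sec(\gamma)=\bigcap_s\overline{\{\gamma(t)/\|\gamma(t)\|;\ t\ge s\}}\subset\mathbb S^2 .
$$
It comes from the study of oscillating trajectories in \cite{CMS} and was formulated by Alonso-Gonz\'alez, Cano and Rosas \cite{ACR}. They treated absolutely isolated singularities with a hyperbolic reduction of Morse--Smale type. For gradients, $\Sec(\gamma)$ is a point however degenerate the singularity is \cite{KMP}. Belotto \cite{Bel} found examples where $\Sec(\gamma)$ is not in the list of the plane Poincar\'e--Bendixson theorem. He also recorded as open the question whether it can be the whole sphere.

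Our first result makes no assumption on the singularity, which need not be isolated.

\begin{theorem}\label{th:div}
Assume that
\begin{equation}\label{eq:div}
\limsup_{t\to+\infty}\frac{\|\gamma(t)\|\,|\dv\xi(\gamma(t))|}{\|\xi(\gamma(t))\|}<\nu+2 .
\end{equation}
Then $\Sec(\gamma)$ is a finite graph, possibly reduced to a point. In particular it is nowhere dense in $\mathbb S^2$.
\end{theorem}

Condition \eqref{eq:div} holds for all orbits if $\xi$ preserves an analytic volume form. By the \L ojasiewicz inequality, it also holds for all perturbations of high enough order of a divergence-free field with an isolated singularity.

We deduce Theorem \ref{th:div} from a statement on the reduction of singularities, which is recalled in Section \ref{sec:red}. Call a singular point with real eigenvalues a {\em saddle} if two of them have opposite signs, and a {\em node} otherwise. A {\em poly-cycle} is a finite cyclic succession of regular orbits joined at singular points.

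\begin{theorem}\label{th:main}
Let $\xi$ be any analytic vector field, and let $\omega$ be the $\omega$-limit set of $\gamma$ in a reduction of singularities of $\xi$. If $\omega$ contains no non-hyperbolic node, then $\omega$ is a point, a periodic orbit or a poly-cycle.
\end{theorem}

Semi-hyperbolic saddles, curves of saddles, resonances and all saddle connections are allowed. The next result is a converse to Theorem \ref{th:div}. It gives the realization of semialgebraic curves that was expected in \cite{Bel}, with no generic condition.

\begin{theorem}\label{th:real}
Every compact connected semialgebraic subset of $\mathbb S^2$ of dimension one is $\Sec(\gamma)$ for an orbit of a divergence-free polynomial vector field with an isolated singularity at the origin.
\end{theorem}

Thus, up to homeomorphisms of $\mathbb S^2$, the sets $\Sec(\gamma)$ of divergence-free analytic fields are exactly the connected finite graphs.

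As in \cite{ACR}, we confine $\gamma$ by traps made of an invariant wall and a transversal door. Without generic conditions, the return map that defines a trap may be infinitely close to the identity. One must then show that it does not oscillate, which is a problem of Dulac type \cite{Eca,Ily}. Indeed, Theorem \ref{th:div} is false for $C^\infty$ fields (Remark \ref{rk:smooth}).

Sections \ref{sec:germs} and \ref{sec:saddles} solve this problem. Two ideas in Section \ref{sec:germs} are due to the recent work \cite{OAI} on planar limit cycles: ordering the asymptotic scales in a flag, and controlling a function by lateral expansions on the fringes of nested complex domains. We give a one-variable version with its own proofs, and use no result of \cite{OAI}.

We do not settle the problem for all analytic fields. The case left open is that of an orbit returning infinitely often near a non-hyperbolic node.

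\section{Reduction of singularities and divergence}\label{sec:red}

A {\em reduction of singularities} of $\xi$ is a finite composition $\pi$ of real, possibly weighted, blow-ups, from a manifold with corners $M$ onto a neighborhood of the origin. The centers lie over the zeros of $\xi$ and have normal crossings with the frontier. Near each point of $K=\pi^{-1}(0)$, in coordinates where $M=\{x_1,\dots,x_e\ge0\}$, we require:
\begin{enumerate}
\item[(R1)] The components of $\pi$ generate the ideal of a monomial $x^\alpha=x_1^{\alpha_1}\cdots x_e^{\alpha_e}$.
\item[(R2)] $\pi^*\xi=x^\beta X$ with $\beta\in\mathbb Z^e$, where $X$ is analytic, is tangent to the faces $x_i=0$, $i\le e$, and has a non-zero eigenvalue at each singular point.
\end{enumerate}
Reductions exist. After removing the common factor $f$ of the coefficients of $\xi$, Panazzolo's theorem \cite{Pan} gives a line field tangent to the frontier and without nilpotent singularities. By \cite{Bel2}, any ideal can be made principal and monomial by further blow-ups that keep this property. We apply this to the product of $f$ and the ideal of the origin.

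By (R1), $r=\|\pi\|$ is $x^\alpha$ times a unit, and $\sigma=\pi/r$ is an analytic map $M\to\mathbb S^2$. The orbit $\gamma$ lifts to the interior $M^\circ$, which we identify with an open subset of $\mathbb R^3$. Its $\omega$-limit set $\omega\subset K$ is compact, connected and invariant by $X$, and $\Sec(\gamma)=\sigma(\omega)$.

\begin{lemma}\label{lem:node}
If \eqref{eq:div} holds, then $\omega$ contains no node.
\end{lemma}
\begin{proof}
Let $p\in\omega$ be a singular point with eigenvalues $\lambda_i$, where $\lambda_i=(Xx_i/x_i)(p)$ for $i\le e$. The Jacobian of $\pi$ is a monomial times a unit. Hence
$$
\pi^*(\iota_\xi\mathrm{vol})=\text{unit}\cdot x^a\,\iota_X\frac{dx_1\wedge dx_2\wedge dx_3}{x_1\cdots x_e}
$$
for some $a\in\mathbb Z^e$. The field $X$ is not the product of an $x_i$, $i\le e$, and a field tangent to the faces, since it would then be nilpotent at $p$. So $a_i$ is the order along $x_i=0$ of the left-hand side as a logarithmic form.

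The coefficients of $\xi$ are divisible by $x^{\nu\alpha}$ and vanish on every face. The differentials of the components of $\pi$ are $x^\alpha$ times logarithmic forms. Therefore $a_i\ge(\nu+2)\alpha_i$ and $a_i>0$. Put $a_i=1$ and $\alpha_i=0$ for $i>e$.

Differentiating the displayed identity, and using $\xi=x^\beta(X(r)\sigma+rX(\sigma))$, we obtain the following limits at $p$:
$$
x^{-\beta}\dv\xi\to\sum a_i\lambda_i,\qquad x^{-\beta}\|\xi\|/r\to\Big|\sum\alpha_i\lambda_i\Big|.
$$
By \eqref{eq:div}, $|\sum a_i\lambda_i|\le\kappa|\sum\alpha_i\lambda_i|$ for some $\kappa<\nu+2$. This is impossible at a node.
\end{proof}

At a saddle we write $x$ for the stable coordinates, $y$ for the unstable ones and $z$ for the central one, if any. There are three types.
\begin{enumerate}
\item[(H)] {\em Hyperbolic saddle.}
\item[(C)] {\em Curve of saddles.} The $z$-axis is singular, and the linear part along it is $A=-\lambda(z)x\partial_x+\mu(z)y\partial_y$ with $\lambda,\mu>0$.
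\item[(S)] {\em Isolated semi-hyperbolic saddle.} The plane $z=0$ is a face, $z\ge0$ on $M$, and for some $k\ge1$
$$
X=A+z^{k+1}(f_1\partial_x+f_2\partial_y),\qquad A=-\lambda(z)x\partial_x+\mu(z)y\partial_y\mp\tfrac1kz^{k+1}\partial_z .
$$
Here $\lambda,\mu$ are polynomials of degree at most $k$, positive at $0$. We put $w=z^{-k}$, so that $\dot w=\pm1$.
\end{enumerate}
The form (S) needs a preparation. Take coordinates in which the $z$-axis has high contact with the formal center curve, and the part linear in $(x,y)$ is diagonal modulo $z^{k+1}$. Blow up $2k+2$ successive points on each half of the axis that lies in $M$, and divide $X$ by a unit. The other singular points so created are hyperbolic saddles.

The set $\omega$ contains finitely many isolated singular points, and the conclusion of Theorem \ref{th:main} survives blowing down points. So we assume that this preparation has been made.

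We use the following standard description. A saddle has arbitrarily small compact neighborhoods, called {\em boxes}, with these properties. Every half-orbit in the box tends to a singular point, and every entire orbit in it is singular. A sequence of arcs of orbits in the box, with durations tending to infinity, has a subsequence converging to a {\em broken orbit}: a singular point together with a half-orbit tending to it and a half-orbit issuing from it, either of which may be constant. In case (C) this follows from $\dot z=O(xy)$, which holds once the stable and unstable fibrations are straightened.

\section{Analyzable germs}\label{sec:germs}

In this section we construct fields of non-oscillating germs of a real variable $\tau\to+\infty$. We write $f\prec g$ for $f=o(g)$, $f\preceq g$ for $f=O(g)$, and $\log_n$ for the iterated logarithm. The letters $c,C$ denote positive constants.

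A {\em flag} consists of {\em scales} $Z_1\prec\dots\prec Z_m$ and germs $E_1,\dots,E_m$ subject to conditions (F1)--(F3) below. The germ $Z_1=E_1$ is an iterated logarithm of $\tau$. We use it as a complex variable, and all estimates and inclusions are meant for large $|Z_1|$. A {\em monomial} is a function $\m=\exp\sum b_iE_i$ with real $b_i$. Its {\em index} is the largest $i$ with $b_i\ne0$.
\begin{enumerate}
\item[(F1)] For $j\ge2$, $Z_j$ is a monomial of index $j^*<j$.
\end{enumerate}
Put $n_1=0$, $n_j=n_{j^*}+1$ and $\ell_j=\log_{n_j}$, so that $\ell_j(Z_j)$ is comparable to $Z_1$. Let
$$
\theta_j=\arg Z_j,\qquad V_j=|Z_j|\Big/\prod_{i=1}^{n_j}\log_i|Z_j|.
$$
We consider the following regions around the real axis:
$$
U_j=\Big\{|\theta_j|<\frac\pi2,\ \Re Z_j>\frac{CV_j}{\sqrt{\ell_j(|Z_j|)}}\Big\},\qquad D_j^\delta=U_j\cap\{\Re Z_j>\delta V_j\}.
$$
We may always increase $C$ and decrease $\delta\in(0,1/2]$.
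\begin{enumerate}
\item[(F2)] $E_j$ is holomorphic on $U_j$ and real on the real axis. On $U_j$ we have $E_j\sim Z_j$ and $\Re E_j\sim\Re Z_j$.
\end{enumerate}
For $j<m$, let $\Omega_j$ be $\max(V_{j+1},\Re Z_{j+1})$ on $U_{j+1}$, and $V_{j+1}$ on the rest of $U_j$.

\begin{lemma}\label{lem:geom}
The function $\log Z_j$ is a coordinate on each region $|\theta_j|\le C$. For $i<j$ we have $U_j\subset D_i^{1/2}$. On $U_j$, the angle $\theta_i$ lies between $0$ and $\theta_j$, and
$$
Z_i=o(Z_j),\qquad\Re Z_i=o(\Re Z_j),\qquad\Re Z_j=o(\Omega_j).
$$
In particular $\log|\m|\sim b_j\Re Z_j$ on $U_j$ for a monomial $\m$ of index $j$.
\end{lemma}
\begin{proof}
We use induction on $j$ and work above the real axis. Let $\m$ have index $l<j$. Then $\log\m\sim b_lZ_l$ on $U_l$. By Cauchy's estimate and reality, for $|\theta_l|\le\pi/4$ we have
\begin{equation}\label{eq:mon}
d\log\m/dZ_l\to b_l,\qquad\arg\m\sim b_l\Im Z_l .
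\end{equation}
For $\m=Z_j$ this shows that $\log Z_j$ is a coordinate on $|\theta_j|\le C$, and that $\theta_{j^*}\to0$ there. Iterating along $j,j^*,j^{**},\dots$, we get on that region
\begin{equation}\label{eq:chain}
d\log Z_1/d\log Z_j\sim V_j/|Z_j|,\qquad\theta_1\sim\theta_jV_j/|Z_j| .
\end{equation}
The assertions for $i=1$ follow. For $2\le i<j$, the monomial $Z_j/Z_i$ has an index $l\le j^*$ and a last coefficient $b>0$. So
\begin{equation}\label{eq:gap}
\theta_j-\theta_i\sim b|Z_l|\theta_l\sim b\,\theta_1|Z_l|^2/V_l .
\end{equation}
On $U_j$, either $\theta_i\le1$, or $\cos\theta_i\ge\frac2\pi(\theta_j-\theta_i)$ is much larger than $\theta_1$, which is then comparable to $V_i/|Z_i|$. In both cases the point is in $D_i^{1/2}$. Moreover $|Z_i/Z_j|\le e^{-c|Z_l|}$, and so
$$
\Re Z_i\le|Z_i|(\cos\theta_j+\theta_j-\theta_i)\le e^{-c|Z_l|}\big(\Re Z_j+C|Z_l|^2V_j\big)=o(\Re Z_j).
$$

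It remains to estimate $\Omega_j$. Call the step from $j$ to $j+1$ {\em thin} if $\log Z_{j+1}\sim\log Z_j$. If it is not thin, then $V_{j+1}\ge|Z_j|^{1+c}$ on $U_j$, which suffices.

If it is thin, \eqref{eq:gap} applies to the pair $j,j+1$ on all of $U_j$. It reads $\theta_{j+1}-\theta_j\sim b\,\theta_j\eta$, where $l$ is the index of $Z_{j+1}/Z_j$ and
$$
\eta=\frac{V_{j+1}|Z_l|^2}{|Z_{j+1}|V_l}\to0 .\qquad\text{Put}\quad\varrho=\frac{V_{j+1}}{\eta|Z_j|}=\Big|\frac{Z_{j+1}}{Z_j}\Big|\frac{V_l}{|Z_l|^2}\to\infty .
$$
Either $\cos\theta_j\le C\eta$, or $\cos\theta_{j+1}\ge\frac12\cos\theta_j$. On $U_{j+1}$ we also have $\cos\theta_j\ge c\eta$. Hence
\begin{equation}\label{eq:thin}
\Omega_j\ge c\varrho\Re Z_j\ \text{ on }U_j,\qquad\varrho\Re Z_j\ge cV_{j+1}\ \text{ on }U_{j+1}.
\end{equation}
The first inequality finishes the proof.
\end{proof}

Note also that $V_i\le CV_j$ on $U_{j^*}$ for $i<j$, since either $n_i=n_j$ or $|Z_j|\ge|Z_i|^2$.

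Let $U_j^+=U_j\cap\{\theta_j\ge0\}$. The {\em fringe} of level $j$ is $U_j^+\setminus D_j^\delta$. The {\em band} of level $j$ is $U_j^+\setminus D_{j+1}^\delta$ if $j<m$, and $U_m^+$ if $j=m$. Thus the fringe of level $j$ lies in the bands of levels $j$ and $j-1$. A function is {\em $j$-negligible} if it is $O(e^{-cV_{j+1}})$. For $j=m$ this means that it is zero.

\begin{definition}
Let $\cO_0=\mathbb C$. A function $f$ on a band of level $j$ is in $\cO_j$ if:
\begin{enumerate}
\item[(O1)] $f=O(e^{C\Re Z_j})$.
\item[(O2)] On the discs of radius $|Z_j|^{-3}$ in the variable $Z_j$, the function $f$ is holomorphic up to a uniformly $j$-negligible error. For $j=m$, it is also continuous up to the real axis.
\item[(O3)] For each $N$ there is a finite expansion, valid on some fringe of level $j$,
$$
f=\sum_ae^{-aE_j}f_a+O(e^{-N\Re Z_j}),\qquad a\in\mathbb R,\quad f_a\in\cO_{j-1}.
$$
\end{enumerate}
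Constants are {\em regular}. We call $f\in\cO_j$ {\em regular} if it has a limit on the band and, for each $N$, an expansion with all $a\ge0$ in which $f_0$ is regular with the same limit.
\end{definition}

We also allow holomorphic dependence on a parameter $s$ near a given point of $\mathbb C^n$. Each estimate is then uniform on some neighborhood of that point, and limits are holomorphic germs in $s$.

By a partition of unity and the Cauchy--Pompeiu formula, (O2) says that $f$ is, up to a negligible error, a continuous function with negligible $\bar\partial$. Such errors absorb powers of $|Z_j|$. On the band they also absorb $e^{C\Re Z_j}$, by Lemma \ref{lem:geom}.

Let $\cG_j$ be the set of continuous functions $G=O(e^{C\Re Z_j})$ on $U_j$ that commute with conjugation, satisfy $\bar\partial G=O(e^{-c\Omega_j})$, and restrict to an element of $\cO_j$. For $j=m$ we require $\bar\partial G=0$. Let $\cH_j\subset\cG_j$ consist of the holomorphic ones. We identify them with their germs on the real axis. The last condition on a flag is:
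\begin{enumerate}
\item[(F3)] $E_j\in\cH_{j-1}$ for $j\ge2$.
\end{enumerate}
The one-term expansion $f=f$ gives $\cH_j\subset\cH_{j+1}$. We write $\cH=\cH_m$. By reflection, an element of $\cO_m$ that is real on the real axis belongs to $\cH$.

\begin{lemma}\label{lem:op}
The set $\cO_j$ is a ring containing the monomials of index at most $j$, and those that tend to zero are regular. Moreover:
\begin{enumerate}
\item[(a)] Let $f\in\cO_j$ depend on $s$ near $s_0$, and let $g$ be a regular tuple with limit $s_0$. Then $f(\cdot,g)\in\cO_j$, and it is regular if $f$ is. Further parameters are allowed.
\item[(b)] If $f$ is regular, depends on one parameter, and its limit has a simple zero $s_0$, then the zero of $f$ near $s_0$ is regular.
\item[(c)] $\cH_j$ is closed under $d/dZ_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. Conditions (O1) and (O2) follow from Cauchy's estimates and, in (b), Rouch\'e's theorem. On a fringe of level $j$, the elements of $\cO_{j-1}$ are bounded by $e^{o(\Re Z_j)}$, so expansions can be multiplied.

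For (a), take expansions of $f$ and $g$ of high order. Then $g-g_0=O(e^{-c\Re Z_j})$. Replace each $f_a(\cdot,g)$ by its Taylor polynomial at $g_0$. The coefficients $\partial_s^nf_a(\cdot,g_0)$ are in $\cO_{j-1}$ by induction.

For (b), let $g_0$ be the zero of $f_0$ and let $J=\partial_sf_0(\cdot,g_0)$. Both $g_0$ and $1/J$ are regular by induction. Iterate $g\mapsto g-f(\cdot,g)/J$ from $g_0$, expanding as in (a). Each step gains a factor $e^{-c\Re Z_j}$.

For (c), define the derivative of an element of $\cO_i$ by differentiating its local holomorphic approximations. Cauchy's estimate on the discs in (O2) loses only a power of $|Z_i|$. So (O3) can be differentiated term by term on a smaller fringe. Finally $dE_i/dZ_1\in\cO_{i-1}$, by (F3) and induction.
\end{proof}

We need two forms of the Phragm\'en--Lindel\"of principle.

\begin{lemma}\label{lem:PL}
{\rm (a)} Let $G$ be continuous on the closure of $D_j^\delta$, with $G=O(e^{C\Re Z_j})$ and $\bar\partial G=O(|Z_j|^{-3})$. If $G$ is bounded on the boundary, it is bounded. If it has limits along both boundary curves, they are equal and $G$ tends to that value.

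{\rm (b)} Let $G$ be bounded and continuous for $\Re Y\ge0$ and $|Y|$ large, and $O(e^{-NY})$ on the real axis for all $N$. Suppose that $\bar\partial G=O(|Y|^{-3}e^{-\rho(|Y|)\Re Y})$, with $\rho$ positive and non-decreasing. Then $G=O(\exp(-\frac34\rho(|Y|/2)\Re Y))$.
\end{lemma}
\begin{proof}
(a) Subtract the Cauchy transform of $\bar\partial G$, which tends to zero. On $D_j^\delta$, the real part of $Z_j\ell_j(Z_j)^{\delta/4}$ is much larger than $\Re Z_j$. Apply the maximum principle after multiplying by $\exp(-\epsilon Z_j\ell_j(Z_j)^{\delta/4})$, and let $\epsilon\to0$. The last assertion is Lindel\"of's theorem.

(b) On $\{\Re Y\ge0,\ |Y|\ge R\}$ put $H=G\exp(\rho(R)(Y-R^2/Y))$. The boundary values of $H$ and the Cauchy transform of $\bar\partial H$ are bounded independently of $R$. The difference between $H$ and that transform is holomorphic, of exponential type, and bounded on the real axis. It is therefore bounded in both quadrants, and then bounded by its boundary values. Evaluate at $|Y|=2R$.
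\end{proof}

Call $G\in\cG_j$ {\em flat} if it is $O(e^{-NZ_j})$ on the real axis for all $N$.

\begin{lemma}\label{lem:flat}
A flat element of $\cH_j$ is zero. For $j<m$, a flat element of $\cG_j$ is $O(e^{-cV_{j+1}})$ on $U_{j+1}$.
\end{lemma}
\begin{proof}
Multiplying by $e^{-CZ_j}$, we may assume that $G$ is bounded; this factor is absorbed in the estimates below. Put $Y=Z_j(1-C'\ell_j(Z_j)^{-1/2})$ with $C'$ large. Then $\arg Y-\theta_j$ is comparable to $C'\theta_jV_j/(|Z_j|\sqrt{\ell_j})$. So the half-plane $\Re Y\ge0$ lies in $U_j$, and $\Re Y\le2\Re Z_j$ on it. Also $\Re Y\sim\Re Z_j$ on $D_j^{1/2}$. If $G$ is holomorphic, Lemma \ref{lem:PL}(b) applies with every $\rho$, with uniform constants, and $G=0$. Otherwise we distinguish three cases.

{\em The step is thin.} Up to a bounded factor, $\varrho$ is the modulus of
$$
(Z_{j+1}/Z_j)\big/(Z_l\log Z_l\cdots\log_{n_l}Z_l).
$$
By \eqref{eq:mon}, the logarithm of this function increases on the real axis and has a bounded derivative with respect to $\log Z_j$. So $\varrho$ is comparable to a non-decreasing function $\rho(|Y|)$ with $\rho(2R)\le C\rho(R)$. Apply Lemma \ref{lem:PL}(b) and \eqref{eq:thin}.

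{\em We have $\log Z_{j+1}\sim\kappa\log Y$ with $1<\kappa<\infty$.} Apply the same lemma with $\rho$ comparable to $V_{j+1}/|Y|$. This suffices, because $\Re Y\ge c|Y|$ on $U_{j+1}$.

{\em We have $\log Z_{j+1}\succ\log Z_j$.} With $\rho(R)=R$ we first get $G=O(e^{-c|Z_j|^2})$ for $|\theta_j|\le\pi/3$. On this sector, Harnack's inequality shows that $\log|Z_{j+1}|$ changes by a bounded factor when $\log Z_j$ changes by a bounded amount. So we may apply the lemma in the variable $Z_j^{3/2}$, taking for $\rho$ a small power of the values of $Z_{j+1}$ on the real axis. This gives $G=O(\exp(-|Z_{j+1}|^{2\epsilon}))$ for $|\theta_j|\le\pi/4$ and some $\epsilon\in(0,1)$. The argument of the second case now applies in the variable $Y=Z_{j+1}^\epsilon$.
\end{proof}

\begin{proposition}\label{prop:sep}
If $G\in\cG_j$ is not flat, there is a monomial $\m$ of index at most $j$ such that $G/\m$ is regular and tends to a non-zero real number on $U_j$. In particular, a non-zero element of $\cH$ has no zeros for large $\tau$.
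\end{proposition}
\begin{proof}
Take any $N$ such that $Ge^{NZ_j}$ is unbounded on the real axis, and an expansion of $G$ of order $N+1$. By symmetry and Lemma \ref{lem:PL}(a), its least exponent $a$ is at most $N$. On the fringe,
\begin{equation}\label{eq:lead}
e^{aE_j}G-f_a=O(e^{-c\Re Z_j}).
\end{equation}
If $j=1$, we may assume that the constant $f_a$ is not zero, and Lemma \ref{lem:PL}(a) concludes.

Let $j>1$. The same lemma, applied to $e^{aE_j-CZ_{j-1}}G$, gives $e^{aE_j}G=O(e^{C\Re Z_{j-1}})$ on $D_j^\delta$. Define $G'$ on $U_{j-1}^+$ as $e^{aE_j}G$ on $D_j^\delta$, and as a continuous version of $f_a$ outside $D_j^{\delta/2}$. Interpolate with a cut-off function in between, and extend by reflection. By \eqref{eq:lead}, the cut-off contributes $O(e^{-cV_j})$ to $\bar\partial G'$. On $D_j^{\delta/2}$ we have $e^{aE_j}\bar\partial G=O(e^{-\Re Z_j})$. Hence $G'\in\cG_{j-1}$.

If $G'$ is flat, Lemma \ref{lem:flat} gives $f_a=O(e^{-cV_j})$ on a fringe. There $\Re Z_j\le\delta V_j$. After decreasing $\delta$, the term $e^{-aE_j}f_a$ can therefore be put in the remainder, and we start again with a shorter expansion.

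So we reach a $G'$ that is not flat. Let $\m'$ be its monomial, given by induction, and put $\m=e^{-aE_j}\m'$. Then $G/\m$ and $G'/\m'$ are equal on $D_j^\delta$, and by \eqref{eq:lead} they have the same limit on the fringe. The behavior of $G$ on the real axis determines $\m$ and this limit, so they do not depend on $N$. Since $N$ is arbitrarily large, $G/\m$ is regular.
\end{proof}

A flag can be {\em extended} in two ways. We can put $\log Z_1$ below $Z_1$. We can also insert after $Z_j$ a new scale, with a germ $E$ satisfying (F2) and (F3). Both operations preserve the classes $\cO$ and $\cH$, and regularity. The first one only shrinks the domains and the $V_j$. For the second one, the old elements of $\cO_j$ have the one-term expansion at the new level. After an extension, the index $j$ follows the scale $Z_j$.

\begin{proposition}\label{prop:closure}
{\rm (a)} Let $j\ge2$, and let $f\in\cH$ be bounded by a monomial of index at most $j$. Then $f=f^*+o(1)$ with $f^*\in\cH_j$.

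{\rm (b)} After an extension, a given $f\in\cH$ has the form $\sum_{i\ge2}a_iE_i+O(1)$, and a given monomial $\m\succ1$ is a scale.

{\rm (c)} Up to extensions, $\cH_j$ is closed under quotients, logarithms, analytic functions of bounded elements, and exponentials of elements $O(Z_j)$. Up to extensions, $\cH$ is closed under all functions definable in $\mathbb R_{\rm an,exp}$.
\end{proposition}
\begin{proof}
(a) We may assume that $f$ does not tend to $0$, so its monomial has index at most $j$. The previous proof then gives $G\in\cG_j$ equal to $f$ on the real axis. Let $g$ be the Cauchy transform of $\bar\partial G$ over $U_j$, in the variable $Z_j$. It is defined on the whole plane and has an asymptotic expansion in $1/Z_j$, uniformly in the argument.

The function $g(Z_j)$ satisfies (O2) at all levels from $j$ down to $j^*$. At level $j^*$ its asymptotic expansion gives (O3), and at the higher levels we use the one-term expansion. So $g(Z_j)\in\cO_j$, and we take $f^*=G-g(Z_j)$.

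(b) First add $\log Z_1$. Let $f\sim b\m$ be unbounded. If $\m$ is a scale $Z_i$, subtract $bE_i$ and continue; this can happen only finitely many times. Otherwise, let $Z_j$ be the largest scale below $\m$. Then $j\ge2$, and $\m$ has index at most $j$. Insert the scale $Z=\m$ with $E=f^*/b$. Then $f-bE\to0$ and (F3) holds.

To check (F2), note that $g=E/Z\in\cH_j$ tends to $1$. Its derivative $dg/dZ_1\in\cH_j$ is integrable on the real axis. By Proposition \ref{prop:sep} it is $O(e^{-c\Re Z_1})$ on $U_j$. Integrate along the arcs $|Z|=\text{const}$, using \eqref{eq:chain}. We get $\Im g=O(e^{-c|Z_1|}V/|Z|)$, where $V$ is the weight of the new scale. Hence $\Re E\sim\Re Z$ on the new domain. For the second assertion take $f=\m$.

(c) Write each element as a monomial times a regular unit or, for exponentials, as in (b). Then apply Lemma \ref{lem:op}(a). A function definable in $\mathbb R_{\rm an,exp}$ is given piecewise by compositions of these operations \cite{DMM}. The piece is eventually constant, since signs in $\cH$ are.
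\end{proof}

Borrowing a word from \cite{Eca}, we call a bounded germ of curve {\em analyzable} if its coordinates belong to $\cH$ for some flag. Puiseux arcs, parameterized by $1/\tau$, are analyzable. An analyzable curve has a limit, and its images by maps analytic at that limit are analyzable. It is eventually inside or eventually outside any given semianalytic set.

\section{Transitions through saddles}\label{sec:saddles}

Let $\phi_t$ be the flow of $X$ near a saddle $p$. The goal of this section is the following statement.

\begin{proposition}\label{prop:trans}
Let $\Gamma(\tau)$ be an analyzable curve in $M^\circ$, and assume that the positive orbit of its limit tends to $p$. Then one of the following holds.
\begin{enumerate}
\item For all large $\tau$, the orbit of $\Gamma(\tau)$ enters a box at $p$ and stays in it.
\item There is $T(\tau)\to+\infty$ such that $\phi_T(\Gamma)$ is analyzable and tends to a regular point. The arcs from $\Gamma$ to $\phi_T(\Gamma)$ converge to a broken orbit through $p$.
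\end{enumerate}
\end{proposition}

In case (S) the normalizing maps diverge in $z$, and we use one-sided sums.

\begin{definition}
A {\em lateral function} is a uniformly bounded family $g_\theta(z,s)$, $\theta\ge0$, of holomorphic functions, defined for small $|z|$, $|\arg w-\theta|<\epsilon$ and $s$ in a fixed polydisc, with the following properties. The $g_\theta$ with $\theta\le3\pi/4$ are restrictions of a single function $g$. For large $\theta$ we have $g_{\theta+2k\pi}=g_\theta$. For $\kappa=1,\dots,k$, we have on overlaps
\begin{equation}\label{eq:lat}
g_\theta-g_{\theta'}=O(e^{-c|z|^{-\kappa}})\quad\text{if}\quad(\kappa-1)\max(\theta,\theta')\le k\pi/2 .
\end{equation}
\end{definition}

By the Ramis--Sibuya theorem, the $g_\theta$ have a common asymptotic expansion in $z$. Lateral functions are closed under composition, inversion and flows of bounded time. An identity between the functions $g$ holds between the $g_\theta$ up to the errors in \eqref{eq:lat}. Indeed, by the two-constants theorem, exponential smallness of a given order passes from a sector to an overlapping one.

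A series that is $(k,\dots,1)$-summable in a direction $\arg w=d\in(\pi/4,\pi/2)$ defines a lateral function. This is the definition of multisummability in \cite{MR}, with its arcs $|\arg w-d|\le k\pi/2\kappa$ shortened.

\begin{lemma}\label{lem:lat}
Let $g$ be lateral, and let $w$ be the product of a monomial $\m\succ1$ and a regular element with positive limit. If $\m^{1/k},\m^{2/k},\dots,\m$ are scales, then $g(w^{-1/k},s)$ is regular.
\end{lemma}
\begin{proof}
Let $l$ be the index of $\m$. On $U_l^+$ use $g_\theta$ with $\theta=\arg\m\ge0$. Let $j\ge l$. If $\m\preceq Z_j$, then $\theta\le\pi/2$ on $U_j^+$ and the function is holomorphic there. Otherwise take the least $\kappa$ with $\m^{\kappa/k}\succ Z_j$. On $U_j^+$ we have $(\kappa-1)\theta\le k\pi/2$ and $|z|^{-\kappa}\ge c|Z_{j+1}|$, so \eqref{eq:lat} gives (O2). Use the one-term expansion at the levels $j>l$, and the asymptotic expansion in $z$ at level $l$.
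\end{proof}

There is a formal change of coordinates $\hat\Phi=\sum h_{\alpha\beta}x^\alpha y^\beta$ that brings $X$ to a normal form $\hat X$ of the following kind.
\begin{enumerate}
\item[(H)] $\hat X=A+Q$, where $A$ is the semisimple linear part and $[A,Q]=0$. The $h_{\alpha\beta}$ are constants.
\item[(C)] $\hat X=A+u(g_1x\partial_x+g_2y\partial_y+g_3\partial_z)$, where $u=x^iy^j$ generates the resonances at $z=0$ and $g_n=g_n(z,u)$. The coefficients of $\hat\Phi$ and $\hat X$ are analytic at $z=0$.
\item[(S)] $\hat X=A+z^ku\,(g_1(u)x\partial_x+g_2(u)y\partial_y)$, where $u=z^nx^iy^j$, with $n,i,j\ge1$, is a first integral of $A$. The map $\hat\Phi=\mathrm{id}+O(z)$ preserves $z$, and the $h_{\alpha\beta}$ are lateral.
\end{enumerate}
If there is no such monomial we put $u=0$. The first two forms are those of Poincar\'e and Dulac.

In case (S), straighten the formal center curve and proceed by degree in $(x,y)$. The homological equations are
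$$
\mp\tfrac1kz^{k+1}h'+P(z)h=O(z^{k+1}),
$$
where $P$ is an integral combination of $\lambda$ and $\mu$. They have formal solutions $h=O(z)$. The only obstruction is a term $z^{k+n}$ when $z^n$ solves the homogeneous equation, and this gives the stated form.

The coefficients up to a given degree solve an analytic differential system. Its linearization is triangular, with unramified exponential parts of degree at most $k$. By \cite{Bra,RS}, they are $(k,\dots,1)$-summable in all but finitely many directions, and the sums solve the same system. We take one direction $d\in(\pi/4,\pi/2)$ that is good for all degrees.

Let $\mathcal I_N$ be the ideal $(x)^N(y)^N$. Let $\Phi_N$ and $X_N$ be obtained from $\hat\Phi$ and $\hat X$ by deleting the monomials in $\mathcal I_N$. The field $X_N$ is polynomial in $(x,y)$ and tangent to $x=0$ and $y=0$.

\begin{lemma}\label{lem:nf}
The series $\Phi_N$ converges, to an analytic map in cases {\rm (H), (C)} and to a lateral map in case {\rm (S)}. We have $\Phi_N^*X\equiv X_N$ modulo $\mathcal I_N$.
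\end{lemma}
\begin{proof}
We use Sternberg's method. Take $n$ much larger than $N$. After the change of coordinates given by the terms of degree less than $n$, we have $X=X'+O(|(x,y)|^n)$, where $X'$ is a truncation of $\hat X$. Put $\Theta_L=\phi^X_{-L}\circ\phi^{X'}_L$.

There are $c,C$ independent of $n$ with the following property. If $x$ and $e^{CL}y$ are small, then $(x,y)$ is $O(e^{-ct})$ at time $t\le L$ of the $X'$-orbit. Gronwall's inequality then gives
$$
D\Theta_L\cdot X'-X\circ\Theta_L=\partial_L\Theta_L=O(e^{(C-cn)L}).
$$
By Cauchy's estimate, the coefficients of $y^\beta$ in $\Theta_L$, for $|\beta|<N$, converge exponentially as $L\to\infty$. The limit is $\mathrm{id}+O(|(x,y)|^n)$ and conjugates $X'$ to $X$ modulo $(y)^N$.

Monomials $x^\alpha y^\beta$ of degree at least $n$ with $|\beta|<N$ are non-resonant at $p$. So these properties determine the limit, and it agrees with the formal normalization. Hence the part of $\hat\Phi$ with $|\beta|<N$ converges. Reversing time gives the part with $|\alpha|<N$. The congruence is then formal.

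In case (S), for $\theta\le3\pi/4$ we let time run along a ray in the right half-plane. We choose it so that $w$ moves in the direction $0$ if $\dot w=1$, and in the direction $2\pi/3$ if $\dot w=-1$. The orbit then stays in the sector. A non-resonant homological equation has only one bounded solution there, because the sector contains $\arg w=\pi/2$ in its interior.

For $\theta>3\pi/4$ we stop at $L=\epsilon we^{-i\theta}$ with $\epsilon$ small. This costs an error $O(e^{-c|w|})$. The coefficients of $\Theta_L$ are uniformly bounded holomorphic functions of $X-X'$, so they are uniformly Lipschitz in it. Hence they satisfy \eqref{eq:lat}.
\end{proof}

Fix a large $N_0$, and call {\em normal coordinates} those given by $\Phi_{N_0}$. In case (H), let $\chi_t$ be the flow of $\hat X$ on $x=0$. It is polynomial in $y$, $t$ and finitely many real exponentials of $t$. In the other cases let $\chi_t(y)=e^{I(t)}y$, where $I(t)=\int_0^t\mu(z)\,dt$ is taken along the orbit of $A$ that starts at $z_0$.

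\begin{lemma}\label{lem:pass}
Let $T,z_0\in\cH$ with $T\to+\infty$. In case {\rm (C)} assume $z_0\to0$. In case {\rm (S)} assume that $z_0>0$ and that $z$ stays small during the time $T$. Let $x_0,y_1\in\cO_m$ be regular with small limits, possibly depending on parameters. After an extension of the flag, in normal coordinates,
$$
\phi_T\big(x_0,\chi_T^{-1}(y_1),z_0\big)
$$
is regular, and its $(x,y)$-components tend to $(0,\lim y_1)$.
\end{lemma}
\begin{proof}
{\em Step 1: parameters.} By Proposition \ref{prop:closure}, $T=T^*+s_1$, where $T^*=\sum_{i\le l}a_iE_i$, $a_l>0$ and $s_1$ is bounded. In case (C) we write in the same way $z_0T^*=\sum_{i<l}b_iE_i+s_2$.

In case (S), let $w_-$ and $w_-+T$ be the values of $w$ at the two ends. Assume until Step 5 that $\log w_-\preceq T$. Then $w_-=w^*+s_2$, with $w^*\in\cH_l$ and $s_2\to0$.

By Lemma \ref{lem:op}(a), we may regard $s=(s_1,s_2,x_0,y_1)$ as a free parameter. The initial point $q(s)$ is then holomorphic on $U_l$. Each of the integrals of $\lambda$ and $\mu$ along the orbit of $A$ is an element of $\cH_l$ of size $O(T)$ plus a regular element. After one extension of the flag, their exponentials are monomials times regular units. We also make Lemma \ref{lem:lat} applicable at each end where $w\to\infty$. The flag is now fixed.

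On $U_l^+$ we have $\Re T\ge c|T|/\log^2|T|$. We integrate along the polygonal path $\Pi$ with vertices
$$
0,\qquad\tfrac12\Re T,\qquad\tfrac12\Re T+i\Im T,\qquad T .
$$
Along its vertical side, the linear flow of $A$ on $(x,y)$ and its inverse are bounded by $e^{o(\Re T)}$. This is clear in case (H). In case (C), $\Re(z_0T)=o(\Re T)$ gives $\Im z_0\Im T=o(\Re T)$. In case (S), $\int_\Pi|z||dt|=O(|T|^{1-1/2k})$.

In case (S) with $w_-\preceq T$, the path stays in the sector of $g$. If $w_-\succ T$, it stays in a small sector around $w^*$, and we use the determination of $X$ on that sector.

{\em Step 2: the flow $\psi_t$ of $X_N$, for $N\ge N_0$.} We claim that $\psi_T(q)$ is regular in $\cO_l$, with the stated limit. We also claim that along $\Pi$
\begin{equation}\label{eq:small}
|x|\le Ce^{-c\Re t},\qquad|y|\le Ce^{-c\Re(T-t)},
\end{equation}
with $c$ independent of $N$.

In case (H), $\psi_t=\phi_t^Q\circ e^{tA}$. The linear part of $Q$ is nilpotent. So the coefficients of degree $n$ of $\phi_t^Q$ are polynomials in $t$, bounded by $(C+C|t|)^{Cn}$. Only resonant monomials occur. Those in $x$ alone or in $y$ alone are finite in number and give the flows on $y=0$ and $x=0$. Any other one, of degree $n$, has degree at least $cn$ in both $x$ and $y$, so it is $O(e^{-c'n\Re T})$ at $e^{tA}q$. Thus the series converges and satisfies \eqref{eq:small}. At $t=T$, its partial sums are regular and approximate it to any exponential order.

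In case (C), put $\epsilon=j\mu(z_0)-i\lambda(z_0)$. Along $\Pi$, both $|t|$ and $|e^{\pm\epsilon t}|$ are bounded by $e^{o(\Re T)}$. Let $u_0=u(q)=O(e^{-c\Re T})$, and consider
$$
z,\qquad e^{\lambda(z_0)t}x/x(0),\qquad e^{-\mu(z_0)t}y/y(0).
$$
They are bounded holomorphic functions of $u_0$ for $|u_0|\le e^{-c\Re T/2}$. Their Taylor coefficients are combinations, analytic in $z_0$, of iterated integrals of the functions $e^{n\epsilon t}$, $n\ge0$. At $t=T$, such an integral is a power of $T$ times an entire function of $\epsilon T$. That function is also a polynomial in $1/\epsilon T$ and $e^{\epsilon T}$. Use the first description if $\epsilon T$ is bounded, and the second one otherwise. As $\epsilon T\prec T$, each term of positive degree in $u_0$ is regular with limit zero.

In case (S), put $\vartheta=\log(w/w(0))$. Then $u$ satisfies an autonomous equation $du/d\vartheta=O(u^2)$. So $\psi_t$ multiplies the components $x,y$ of the flow of $A$ by analytic functions of $(u_0,u_0\vartheta)$ equal to $1$ at the origin. Both arguments are $O(e^{-c\Re T})$, and they are regular at $t=T$. This proves the claim.

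{\em Step 3: perturbation.} By \eqref{eq:small}, an element of $\mathcal I_N$ is $O(e^{-cN\Re T})$ along the orbit. The linearized flow is bounded by $e^{C\Re T}$ on the horizontal sides, with $C$ independent of $N$. On the vertical side it is bounded by $e^{o(\Re T)}$, because $x$ and $y$ are exponentially small there. So adding an element of $\mathcal I_N$ to $X_N$ changes the orbit by $O(e^{(C-cN)\Re T})$.

For $N=N_0$, this shows that $F=\phi_T(q(s))$ is defined on $U_l^+$ and has the stated limit. It is holomorphic, except for changes of determination in case (S). These satisfy \eqref{eq:lat} up to a factor $e^{C\Re T}$. As in Lemma \ref{lem:lat}, $F$ satisfies (O2) at all levels $j\ge l$. Only the expansions at level $l$ remain to be found.

{\em Step 4: expansions.} The map $\Phi=\Phi_N^{-1}\circ\Phi_{N_0}$ is the identity modulo $\mathcal I_{N_0}$. Take a constant $t_0$ so large that the orbit is in the domain of $\Phi$ between the times $t_0$ and $T-t_0$. Put
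$$
\Psi_0=\psi_{-t_0}\circ\Phi\circ\phi_{t_0},\qquad\Psi_1=\phi_{t_0}\circ\Phi^{-1}\circ\psi_{-t_0}.
$$
These maps are analytic or lateral near the limits of the two ends. They are the identity modulo $(y)^{N_0}$ and $(x)^{N_0}$ respectively. By Step 3,
\begin{equation}\label{eq:fact}
F=\Psi_1\circ\psi_T\circ\Psi_0(q(s))+O(e^{(C-cN)\Re T}).
\end{equation}
Write $\Psi_0(q(s))=q(s')$. The coefficients of $\chi_T^{-1}$ are monomials of size $O(e^{-cT})$ times regular elements, or sums of such terms. Those of $\chi_T$ have the same form with size $O(e^{CT})$. As $N_0$ is large, $s'-s$ is regular with limit zero. By Step 2 and Lemmas \ref{lem:op} and \ref{lem:lat}, the main term of \eqref{eq:fact} is regular. Since $N$ is arbitrary, $F$ is regular.

{\em Step 5: case {\rm (S)} with $\log w_-\succ T$.} Write $z_0=\m e^{s_2}$, where $\m$ has an index $l'>l$. Steps 2 and 3 define $F$ on $U_{l'}^+$, and give its limit and (O2) at all levels $j\ge l'$.

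Replace $X$ by its Taylor polynomial of degree $n$ in $z$. This changes $F$ by $O(|z_0|^ne^{C\Re T})$. The new function is holomorphic and bounded on $U_l^+$ when $z_0T^*$ is regarded as a small free parameter. Hence
$$
F=\sum_{i<n}F_i\cdot(z_0T^*)^i+O(|z_0|^ne^{C\Re T}),
$$
with $F_i$ holomorphic on $U_l^+$. This gives the expansions at level $l'$, provided that the $F_i$ are regular.

To see that they are, repeat Steps 2--4 with the parameter $z_0T^*$, and with $X$ and $\Phi$ replaced by their Taylor polynomials. Now $\vartheta$ and the integrals of $\lambda-\lambda(0)$ and $\mu-\mu(0)$ are analytic in $(z_0,z_0T)$. The conjugacy holds modulo $z^n$, so \eqref{eq:fact} holds for the Taylor coefficients of order less than $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
After a bounded time, $\Gamma=(x_0,y_0,z_0)$ is close to $p$. Fix a small $\rho>0$.

In cases (H) and (C) the normal coordinates are analytic, and we use them. If $y_0=0$, we are in the first alternative. Otherwise, let $T$ be the first time with $|\chi_T(y_0)|=\rho$. By Proposition \ref{prop:closure}(c), $T$ and $y_1=\chi_T(y_0)$ are in $\cH$. Apply Lemma \ref{lem:pass}.

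In case (S) we keep the original real coordinates. The surface $\Phi_{N_0}(\{y=0\})$ is the graph of a lateral function $Y(x,z)$. The normal $y$-coordinate is $(y-Y)v$, with $v=1+O(z)$ lateral. By Lemma \ref{lem:lat}, lateral functions are regular along $\Gamma$.

Suppose that $\dot w=1$. For real $z>0$, the graph of $Y$ consists of the complex points whose positive orbit stays near $p$. So $Y$ is real, and $\Delta=y_0-Y(x_0,z_0)\in\cH$. If $\Delta=0$, we are in the first alternative. Otherwise define $T\in\cH$ by $|\Delta|e^{I(T)}=\rho$, and apply Lemma \ref{lem:pass} with $y_1=\pm\rho v$. In the original coordinates the end point is regular and real, so it is analyzable.

Suppose that $\dot w=-1$, so that $z_0\to0$. Now $Y$ need not be real, and we construct a real substitute. Put $T_*=z_0^{-k}-R$, with $R$ a large constant. For a parameter $s$ let
$$
y(s)=Y(x_0,z_0)+se^{-I(T_*)} .
$$
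By Lemma \ref{lem:pass}, the $y$-coordinate of $\phi_{T_*}(x_0,y(s),z_0)$ is regular, with limit $s+O(R^{-1/k})$. By Lemma \ref{lem:op}(b), it has a small regular zero $s_*$.

By the cone condition, a small complex solution on $[0,T_*]$ is determined by $x(0)$, $z(0)$ and $y(T_*)$. These data are real, so $y(s_*)$ is real. Hence $\Delta=y_0-y(s_*)\in\cH$. Let $T\in\cH$ be the largest time $T\le T_*$ with $|\Delta|e^{I(T)}\le\rho$. Lemma \ref{lem:pass} applies with
$$
y_1=v\cdot\big(\Delta e^{I(T)}+s_*e^{I(T)-I(T_*)}\big).
$$
At the limit of the end point, either $z>0$ or $|y|=\rho$. So this limit is a regular point.
\end{proof}

\section{Poincar\'e--Bendixson arguments}\label{sec:PB}

A {\em section} is a compact semianalytic topological disc in an analytic surface transversal to $X$, which meets $\partial M$ along an arc of its boundary and $K$ along a subarc. Each regular point of $K$ has small sections, which are half or quarter discs.

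A {\em passage} is one of two kinds of maps between small sections, restricted to $M^\circ$. The first is the holonomy along a compact arc of orbit. The second is the transition inside a box, between sections on the two halves of a broken orbit. A {\em word} is a finite composition of passages, inverses of passages, and restrictions to semianalytic sets. A subset of a section is {\em tame} if it is a Boolean combination of domains of words.

\begin{lemma}\label{lem:tame}
A tame set has finitely many path components.
\end{lemma}
\begin{proof}
Call {\em basic arcs} the points and semianalytic arcs of the sections, and the traces on them of the stable and unstable sets of the boxes. We consider only their parts in $M^\circ$. In case (S), such a trace is given by $y=Y(x,z)$, or by its analogue for reversed time, on a section that we may take in a level set of a coordinate. The other traces are analytic. So the one-sided germs of a basic arc are analyzable, including those at its ends. Also, an analyzable curve is eventually on or eventually off a given basic arc.

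By Proposition \ref{prop:trans}, applied to $X$ and $-X$, a word $W$ is either eventually undefined along an analyzable curve, or sends it to an analyzable curve. Indeed, what remains of a passage after that proposition takes a bounded time and is analytic.

Now let $\alpha,\beta$ be basic arcs. By compactness of the closure of $\alpha$, the sets $\alpha\cap\dom W$ and $\alpha\cap W^{-1}(\beta)$ are finite unions of points and subarcs. Moreover $W$ has limits at their ends.

The frontier in $M^\circ$ of the domain of a passage lies in the union of three sets: the boundary of the first section, the preimage of the boundary of the second one, and the stable set. So the frontier of a tame subset of a section $\Sigma$ lies in $\partial\Sigma$ and finitely many sets $W_i(\alpha_i)$. Apply the previous paragraph to the words $W_i$ and $W_j^{-1}W_i$. It shows that the closures of these sets form, with $\partial\Sigma$, a finite graph. It also shows that, after a subdivision, the tame set is a union of vertices, open edges and faces of that graph.
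\end{proof}

A {\em chain} is a path in $K$ made of finitely many arcs of regular orbits joined at saddles. Suppose that a chain meets a section $\Sigma$ only at its two ends, and that these are interior points of $\Sigma$ relative to $M$. Composing passages between small relatively open discs along the chain, we get a diffeomorphism $P$ between open subsets of $\Sigma\cap M^\circ$. It is a first return map, so it preserves orientation. The next statement takes the place of the traps of \cite{ACR}.

\begin{proposition}\label{prop:trap}
Let $S\subset\dom P$ be tame, with $S\cap P(S)=\emptyset$. Then $\gamma(t)\notin S$ for all large $t$.
\end{proposition}
\begin{proof}
Assume that $q_n=\gamma(t_n)\in S$ with $t_n\to\infty$. After taking a subsequence, the points where the arc from $q_n$ to $P(q_n)$ crosses the successive sections converge to points of $K$. Let $S_i$ be the tame set of points of $S$ whose crossing points are within $1/i$ of these limits. By Lemma \ref{lem:tame}, there are nested path components $C_i$ of $S_i$, each containing infinitely many $q_n$.

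{\em The wall and the door.} Concatenate paths in $C_1,C_2,\dots$ and extract a simple arc. We obtain a simple ray $\alpha\subset S$ that tends to $\lim q_n$ and is eventually in each $C_i$. The ray $P(\alpha)$ is disjoint from $\alpha$. After shortening both, join their initial points by an arc $\beta$ in the open disc $\Sigma\setminus\partial\Sigma$ that does not meet them again.

Together with a subarc of $\Sigma\cap K$, possibly a point, these three arcs bound an open disc $D\subset\Sigma$. This is the door. The wall $W$ is the union of the arcs of orbits from $q\in\alpha$ to $P(q)$. These arcs converge to a chain, so in $\mathbb R^3$ they tend to the origin.

With suitable orientations, the boundary of $W+D$ in $\mathbb R^3\setminus\{0\}$ consists of $\beta$ and the first of these arcs. So $W+D$ is a locally finite cycle in a small punctured ball $B$. As $B$ is simply connected, every closed curve in $B$ has intersection number zero with it.

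{\em The door is crossed.} Fix $i$ so large that $C_i$ and $P(C_i)$ lie in $B$. Let $O\subset\dom P$ be a connected open neighborhood of a path in $C_i$ that meets $\alpha$. Take it so small that $O$ avoids $\beta\cup P(\alpha)$ and $P(O)$ avoids $\beta\cup\alpha$. The function $1_D(q)+1_D(P(q))$ is then locally constant on $O\setminus\alpha$.

The boundary of $D$ runs along $\alpha$ and $P(\alpha)$ in opposite senses, and $P$ preserves orientation. So $P$ sends the side of $\alpha$ facing $D$ to the side of $P(\alpha)$ not facing $D$. The function is therefore $1$ on both sides of $\alpha$, and hence on all of $O\setminus\alpha$.

{\em Conclusion.} Choose the path through two points $q_n,q_{n'}$ with $t_n<t_{n'}$, such that $\gamma$ stays in $B$ after $t_n$. Take the arc of $\gamma$ from just before $q_n$ to just before $q_{n'}$. Since $\alpha$ is nowhere dense, there is a nearby arc of orbit that avoids $W$. By the previous paragraph it crosses $D$ at least once, and all its crossings have the same sign.

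Close it by a path in $O$ pushed slightly upstream. This path misses $D$. It also misses $W$, because just upstream of $\Sigma$ the wall lies over $P(\alpha)$. The closed curve has a non-zero intersection number with $W+D$, a contradiction.
\end{proof}

\section{Accumulation along a poly-cycle}

We say that $\gamma$ {\em follows} a chain if arcs of $\gamma$, with times tending to infinity, converge to it and run through its parts in order. For instance, $\gamma$ follows every compact arc of a regular orbit in $\omega$.

\begin{lemma}\label{lem:twice}
Suppose that $\gamma$ follows a chain that crosses twice the relative interior of a section $\Sigma$. Then a part of this chain is closed and equal to $\omega$.
\end{lemma}
\begin{proof}
The chain meets $\Sigma$ finitely many times. Shrink $\Sigma$ slightly so that all these crossings are interior, and take two consecutive ones $q,q'$. Let $P$ be a first return map along the part of the chain between them. Then $\gamma$ meets $\dom P$ at arbitrarily large times.

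If $q\ne q'$, we may take $P$ with disjoint domain and image, which contradicts Proposition \ref{prop:trap}. So $q=q'$. Apply that proposition to $S=\dom P\setminus\dom(P\circ P)$. It shows that every late enough point of $\gamma$ in $\dom P$ returns to $\dom P$. Hence a tail of $\gamma$ is a union of arcs defining $P$. With small sections, these arcs lie in any given neighborhood of the closed chain. So $\omega$ is this chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume that $\omega$ is not a point. Then it contains no hyperbolic node.

Suppose that a singular point $p\in\omega$ has non-real eigenvalues. It lies on a single face, and the nearby orbits in that face turn around $p$. As $\omega$ is connected, it contains such an orbit. This orbit crosses twice a section lying over a segment of a ray from $p$. By Lemma \ref{lem:twice}, $\omega$ is a periodic orbit, which contradicts $p\in\omega$. So all the singular points in $\omega$ are saddles. Cover them by the interiors of finitely many boxes.

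An orbit that accumulates at a saddle $p$ without converging leaves a box at $p$ infinitely often. It then accumulates at a regular point of the boundary of the box, on an orbit issuing from $p$. In particular $\omega$ contains a regular point $a=\lim\gamma(t_n)$.

If the positive orbit of $a$ accumulates at a regular point, it crosses a section twice, and Lemma \ref{lem:twice} applies. Otherwise it tends to a saddle $p_1$. After taking a subsequence, the arcs of $\gamma$ starting at $t_n$ approach $p_1$ and then leave its box. Their exit points converge to a regular point $a_1$ on an orbit issuing from $p_1$. We repeat the argument with $a_1$.

If this process does not stop, we get points $a_1,a_2,\dots$ in a compact set of regular points. Two of them lie in the same flow box. Then $\gamma$ follows a chain that crosses a section twice, and Lemma \ref{lem:twice} applies again.
\end{proof}

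\begin{proof}[Proof of Theorem \ref{th:div}]
By Lemma \ref{lem:node} and Theorem \ref{th:main}, $\omega$ is a finite union of points, compact analytic arcs and half-orbits tending to saddles. Such a half-orbit lies in a face. The restriction of $X$ to that face has real eigenvalues at the saddle, not both zero. So the half-orbit has a tangent, and its germ is a Rolle leaf in a sector.

Therefore $\omega$ is definable in the Pfaffian closure of $\mathbb R_{\rm an}$, which is o-minimal \cite{Spe}. The set $\Sec(\gamma)=\sigma(\omega)$ is definable, compact and of dimension at most one. By the triangulation theorem \cite{Dri}, it is a finite graph.
\end{proof}

\section{Realization of graphs}

We prove Theorem \ref{th:real}. As in \cite{Bel}, the orbit will spiral on an invariant algebraic cylinder; see also \cite{BE} for the analogous construction of limit periodic sets. Here $\mathbf x\in\mathbb R^3$ and $r=\|\mathbf x\|$.

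Let $\Gamma\subset\mathbb S^2$ be the given set, and let $h\ne0$ be a homogeneous polynomial vanishing on it. Then $\Gamma$ is a subgraph of the finite graph $\Gamma'=\mathbb S^2\cap\{h=0\}$. Fix a maximal tree of $\Gamma$.

Consider the half-branches of $\Gamma'$ that start at a point of $\Gamma$ and are not in $\Gamma$. Add one half-branch starting at an interior point of each edge of $\Gamma$ outside the tree. Let $\beta(t)$, $t\ge0$, be a primitive analytic parameterization of one of them. The real analytic curve germ $t\mapsto t^2\beta(t^2+t^3)$ is primitively parameterized. It meets the sphere of radius $r$ at two points, and both lie over that half-branch. Let $g\ge0$ be an analytic germ whose zero set is the union of these curves.

For $n$ large and $r$ small, the set $\{v\in\Gamma';\ g(rv)\ge r^{2n}\}$ is $\Gamma'$ with short open arcs around those points removed. At the ends of these arcs, $g-r^{2n}$ has simple zeros along $\Gamma'$. The component containing the maximal tree is a tree, and it tends to $\Gamma$ as $r\to0$. Now consider
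$$
\{v\in\mathbb S^2;\ h(v)^2\le\epsilon(g(rv)-r^{2n})\}.
$$
By definable triviality \cite{Dri}, there is a subanalytic $\epsilon_0(r)>0$ with the following property. For $0<\epsilon<\epsilon_0(r)$, this set is a surface whose boundary has a regular equation. It is also homotopy equivalent to its limit as $\epsilon\to0$, and lies within a distance $r$ of it. We have $\epsilon_0(r)\ge r^C$. So, for $N$ large, the zero set of
$$
H=h^2-r^{2N}(g-r^{2n})
$$
is transversal to the small spheres. One of its components is a cylinder $\mathcal C$ whose circles $\mathcal C\cap\{r=\text{const}\}$ tend to $\Gamma$ after rescaling.

The \L ojasiewicz inequality gives $|H|+\|\nabla H\times\mathbf x\|\ge r^C$. So these properties persist when $H$ is replaced by a Taylor polynomial of high degree, which we do. For an integer $L$ and an affine vector field $B$, put
$$
\xi=\curl\big(H\mathbf x+r^{2L}H\,\nabla H\times\mathbf x+H^2B\big).
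$$
This field is polynomial and divergence-free. On $H=0$ we have
$$
\xi=\nabla H\times\mathbf x+r^{2L}\nabla H\times(\nabla H\times\mathbf x),\qquad r\dot r=-r^{2L}\|\nabla H\times\mathbf x\|^2<0 .
$$
So $\mathcal C$ is invariant and its orbits tend to the origin.

Take semialgebraic $C^1$ coordinates $(\varphi,r)\in\mathbb S^1\times(0,r_0)$ on $\mathcal C$. Their derivatives, and those of the inverse map, are bounded by a power of $1/r$. For $L$ large we get $|\dot\varphi|\ge r^C$, with $C$ independent of $L$. Hence each turn of an orbit is within $o(r)$ of a whole circle of $\mathcal C$, and $\Sec(\gamma)=\Gamma$. In particular $\xi(0)=0$.

At a point where $H\ne0$, the vector $\curl(H^2B)$ takes every value as $B$ varies. By Sard's theorem, for generic $B$ the zeros of $\xi$ in $H\ne0$ are non-degenerate, so there are finitely many. The origin is then an isolated singularity. This ends the proof of Theorem \ref{th:real}.

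\begin{remark}\label{rk:smooth}
Analyticity is essential in Theorem \ref{th:div}. Let $J=-y\partial_x+x\partial_y$ and $H=z-r(1-r)\sin(1/r)$. The field $\xi=J+\curl(e^{-1/r}HJ)$ is $C^\infty$ and divergence-free. The surface $H=0$ is invariant, and on it $r\dot r=-e^{-1/r}(x^2+y^2)$. Its orbits tend to the origin and turn around the $z$-axis at unit angular speed. Meanwhile $z/r=(1-r)\sin(1/r)$ sweeps the interval $(-1,1)$ more and more slowly. Hence $\Sec(\gamma)=\mathbb S^2$.
\end{remark}

\end{document}
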